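# From finite to infinite: an exact many-sorted Löwenheim–Skolem theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose we know the sizes of some finite models of a many-sorted theory. Assuming the generalized continuum hypothesis (GCH), we determine exactly which tuples of infinite cardinals must also be sizes of its models, for any finite number of sorts. The existence half is a theorem of ZFC. For countable theories with finitely many sorts, it contains both Shelah's two-cardinal theorem for finite models and the smoothness theorem of Przybocki, Toledo, Zohar, and Barrett. We also prove in ZFC that the bound in Shelah's theorem is optimal. It follows that the classification cannot be proved in ZFC alone.

## 1 Introduction

What do the finite models of a theory tell us about the sizes of its infinite models? With one sort, the answer is classical: a countable theory with arbitrarily large finite models has models of every infinite cardinality. With several sorts, the axioms can tie the cardinalities together, and the answer depends on how fast the sorts grow relative to one another.

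This question arose recently in satisfiability modulo theories. Przybocki, Toledo, Zohar, and Barrett [10] showed that if the sorts of a theory can be enlarged independently through finite sizes, then they can be enlarged independently to infinite sizes. This was the main step in their proof that unicorn theories do not exist. Like Vaught's theorem on cardinals far apart [14], their argument uses models in which each sort is enormously larger than the previous one.

Much less growth is sometimes enough. In 1975, Shelah [12] proved that finite models with a superpolynomial gap between two sorts yield a model of size $(\mu,\lambda)$ whenever $\mu\le\lambda<\mathrm{Ded}^*(\mu)$. This condition says that some tree with at most $\mu$ nodes has $\lambda$ branches of the same height. His sequel [13] proves an analogue for infinite models and raises three-cardinal versions. Paris and Mills [9] studied the corresponding problem for the countable part of a model of arithmetic. We know of no earlier necessary and sufficient condition for general tuples of cardinals.

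Our main result, Theorem 1, gives such a condition under GCH. Write $n_1,\dots,n_k$ for finite sizes, $\kappa_1,\dots,\kappa_k$ for infinite ones, and $\exp_h$ for the $h$-fold exponential. A suitable sentence turns each finite bound on the left into the infinite bound on the right:

$$
\begin{aligned}
n_j&\le n_i^{\,h} &&\leadsto& \kappa_j&\le\kappa_i,\\
n_j&\le n_i^{\,\exp_h(n_l)} &&\leadsto& \kappa_j&\le\max(\kappa_i,2^{\kappa_l}).
\end{aligned}
$$

We prove that there are no other obstructions. The second rule is stronger than cardinal arithmetic would suggest: the tower collapses to one exponential, and the power becomes a maximum. For example, under GCH a theory can have models of all finite sizes $(n,m,m^n)$ and no model of size $(\aleph_0,\aleph_\omega,\aleph_\omega^{\aleph_0})$.

Under GCH, Shelah's condition is just $\lambda\le2^\mu$, and one might hope that this weaker condition always suffices. Theorem 4 shows, in ZFC, that his condition is exactly right for slowly growing superpolynomial gaps. So some set-theoretic hypothesis is needed in Theorem 1.

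The proofs rest on finite combinatorics. The existence half needs a Ramsey theorem for two simultaneous colorings, with a bound that is polynomial in the number of colors of the first and elementary in that of the second. The negative results come from error-correcting codes.

Section 2 fixes terminology. Section 3 proves the classification and gives applications. Section 4 proves that Shelah's bound is optimal, and Section 5 describes what remains open. Two combinatorial lemmas are proved in the appendix.

## 2 Preliminaries

### 2.1 Many-sorted logic

We use the compactness theorem, Skolem functions, and the Tarski–Vaught test in their many-sorted forms [10, Section 2]. Signatures are countable; see [11] for what can fail otherwise. A signature has distinguished sorts $\sigma_1,\dots,\sigma_k$ and possibly others. The *size* of a structure $\mathbb A$ is $(|\sigma_1^{\mathbb A}|,\dots,|\sigma_k^{\mathbb A}|)$. Our counterexamples use no other sorts.

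Throughout, $\vec n$ is a $k$-tuple of positive integers and $\vec\kappa$ is a $k$-tuple of infinite cardinals.

### 2.2 Guaranteed sizes and tree pairs

**Definition 1.** A set $\mathcal X$ of tuples $\vec n$ *guarantees* $\vec\kappa$ if every theory with models of all the sizes in $\mathcal X$ has a model of size $\vec\kappa$.

**Definition 2.** Infinite cardinals $\mu\le\lambda$ form a *tree pair* if a set of size $\lambda$ carries a family of at most $\mu$ equivalence relations such that:

- the family is totally ordered by refinement;
- each relation has at most $\mu$ classes; and
- any two distinct points are separated by one of the relations.

This is Shelah's condition $\lambda<\mathrm{Ded}^*(\mu)$. Indeed, each level of a tree gives an equivalence relation on its branches of a fixed height. Conversely, the classes along a cofinal well-ordered subfamily form a tree.

If $\theta$ is least with $2^\theta>\mu$, then the binary sequences of length $\theta$ show that $(\mu,\mu^+)$ is a tree pair. Every tree pair satisfies $\lambda\le2^\mu$. Mitchell [8] proved it consistent with ZFC that $(\aleph_1,2^{\aleph_1})$ is not a tree pair; see also [1].

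### 2.3 Notation

Let $[n]=\{1,\dots,n\}$, $\exp_0(x)=x$, and $\exp_{h+1}(x)=2^{\exp_h(x)}$. Logarithms are to base 2. We call a function of positive integers *elementary* if, for some fixed $h$, it is bounded by $\exp_h$ of its largest argument. Such functions are closed under composition.

Let $R_p(q)$ be the least $N$ such that every $q$-coloring of the subsets of $[N]$ admits a $p$-element set whose subsets have colors depending only on their sizes. We use two theorems of Erdős and Rado.

- For fixed $p$, the function $R_p$ is elementary [5].- For infinite $\gamma$, every coloring of the pairs from $(2^\gamma)^+$ with $\gamma$ colors has a homogeneous set of size $\gamma^+$ [6].

## 3 The classification

**Definition 3.** Given $\vec n$ and $\vec\kappa$, let
$$b_j=\max\bigl(\{1\}\cup\{n_l:2^{\kappa_l}<\kappa_j\}\bigr).$$
We say $\vec n$ is *$h$-separated for $\vec\kappa$* if all its entries exceed $h$ and
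$$n_j>n_i^{\,\exp_h(b_j)}\quad\text{whenever }\kappa_i<\kappa_j.$$

**Theorem 1 (GCH).** *A set $\mathcal X$ guarantees $\vec\kappa$ if and only if, for every $h$, it contains a tuple that is $h$-separated for $\vec\kappa$. When the condition fails, a single sentence witnesses the failure.*

Theorem 1 follows from two theorems of ZFC. For the first, let $\lambda_1<\dots<\lambda_s$ be the distinct entries of $\vec\kappa$. Given $\vec n$, let $m_t$ and $M_t$ be the minimum and maximum of $\{n_i:\kappa_i=\lambda_t\}$, and put $M_0=1$.

**Theorem 2.** *Suppose that, for every $h$, every finite subset of a theory $\mathcal T$ has a model of some size $\vec n$ such that $m_1>h$ and, for $2\le t\le s$,*
$$
m_t>\begin{cases}
M_{t-1}^{\,\exp_h(M_{t-2})}&\text{if }(\lambda_{t-1},\lambda_t)\text{ is a tree pair},\\
\exp_h(M_{t-1})&\text{otherwise.}
\end{cases}
$$
*Then $\mathcal T$ has a model of size $\vec\kappa$.*

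**Theorem 3.** *Let $h\ge0$ and $i,j,l\in[k]$, with $j\notin\{i,l\}$. There is a sentence $\varphi$ with the following properties.*

1. *It has a model of every size $\vec n$ whose entries are at least 36 and satisfy $n_j\le n_i^{\exp_h(n_l)}$.*
2. *If it has a model of size $\vec\kappa$, then $\kappa_j\le\kappa_i^{\kappa_l}$.*
3. *If, in addition, $\kappa_i$ is a singular strong limit cardinal greater than $\kappa_l$, then $\kappa_j\le\kappa_i$.*

*Proof of Theorem 1.* Let $\vec n$ be $h$-separated, where $h\ge1$, and suppose $\kappa_j=\lambda_t$ with $t\ge2$. GCH gives $b_j\ge M_{t-2}$. If $(\lambda_{t-1},\lambda_t)$ is not a tree pair, then $\lambda_t>\lambda_{t-1}^+=2^{\lambda_{t-1}}$, so $b_j\ge M_{t-1}$. Thus $\vec n$ satisfies the inequalities of Theorem 2, which proves sufficiency.

For necessity, observe that under GCH the sentence of Theorem 3 imposes
$$\kappa_j\le\max(\kappa_i,2^{\kappa_l}).$$
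This follows from part 2 if $\kappa_i\le\kappa_l$ or $\kappa_i$ is regular, and from part 3 otherwise.

Suppose no member of $\mathcal X$ is $h$-separated. We may increase $h$ so that $h\ge36$. Take the disjunction of the following finitely many sentences:

- for each $j$, that $\sigma_j$ has at most $h$ elements;
- whenever $\kappa_i<\kappa_j$, that a tuple of $\exp_h(1)$ function symbols injects $\sigma_j$ into the corresponding power of $\sigma_i$;
- whenever $\kappa_i<\kappa_j$ and $2^{\kappa_l}<\kappa_j$, the sentence of Theorem 3.

Each size in $\mathcal X$ is attained by a model of one disjunct. No disjunct has a model of size $\vec\kappa$. ∎

### 3.1 Motivating the proof

Suppose we have finite models of sizes $(n,m,m^c)$, where $m$ is far larger than $c$, and we want a model of size $(\aleph_0,\aleph_1,\aleph_2)$. As in [10], we add constants and take a Skolem hull. We must prevent the $\aleph_2$ constants of sort $\sigma_3$ from generating too many elements of the other sorts.

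We cannot make the constants indiscernible for functions into $\sigma_2$, since Ramsey's theorem would require a tower in $m$. Following Shelah, we instead index them by the branches of a tree with $\aleph_1$ nodes. We require each value in $\sigma_2$ to depend only on the nodes reached when its arguments have separated. This costs only a polynomial in $m$.

There are too many nodes to treat functions into $\sigma_1$ in the same way. Their values must depend only on the *shape* of the subtree spanned by their arguments. So we first construct a large finite tree that works for $\sigma_2$, and then find a subtree that also works for $\sigma_1$. To match Theorem 3, the whole construction must use an exponent $c$ that is only elementary in $n$.

### 3.2 A Ramsey theorem with two scales

A *word* is a function from a well-ordered set of positions to a linearly ordered alphabet. Words with the same positions are ordered lexicographically. Let $\Delta(x,y)$ be the first position at which $x$ and $y$ differ.

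For a finite set $X$ of at least two words, let $\operatorname{top}(X)$ be the largest value of $\Delta$ on $X$.

**Definition 4.** Let $X$ and $Y$ be finite nonempty sets of words.

- $X$ is *skew* if $\Delta$ takes $|X|-1$ values on $X$. Equivalently, reading one more position never increases the number of distinct prefixes by more than one.
- $X\approx Y$ if both are singletons, or if they have the same top and the same set of prefixes up to and including that position.
- $X\sim Y$ if $|X|=|Y|$ and the increasing bijection preserves and reflects all inequalities $\Delta(x,x')\le\Delta(y,y')$. The classes of $\sim$ are called *shapes*.

Subsets of skew sets are skew. Both equivalence relations preserve size, and there are finitely many shapes of each size.

**Lemma 1.** *If $(\mu,\lambda)$ is a tree pair, then there is a set of $\lambda$ binary words whose finite nonempty subsets are all skew and fall into at most $\mu$ classes of $\approx$.*

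*Proof.* Pass to a cofinal well-ordered family of increasingly fine relations. List their classes in a well-ordered sequence $(C_\xi)$, finishing with each relation before starting the next. There are at most $\mu$ positions $\xi$. Represent a point by the word recording which $C_\xi$ contain it.

Distinct points give distinct words. Each $C_\xi$ is contained in or disjoint from every earlier set, so at most one prefix splits at $\xi$. Finally, the prefix through $\xi$ is determined by the class of the point in the relation being listed at $\xi$. There are therefore at most $\mu$ such prefixes. ∎

**Lemma 2.** *For every finite skew set $S$ of binary words, there is an elementary function $E$ with the following property. Let $Q\ge2$, $q\ge1$, and $N\ge Q^{E(q)}$. Suppose $f$ and $g$ color the subsets of $[N]$ with $Q$ and $q$ colors, respectively. Then there is an increasing injection $\iota:S\to[N]$ such that, for nonempty $X,Y\subseteq S$,*
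$$
X\approx Y\ \Rightarrow\ f(\iota X)=f(\iota Y),
\qquad
X\sim Y\ \Rightarrow\ g(\iota X)=g(\iota Y).
\tag{1}
$$

The conclusion for $f$ is the kind of tree indiscernibility used in [12]. The conclusion for $g$ is a finite form of Milliken's tree theorem [7]. What we need in addition is the joint bound $Q^{E(q)}$, which is proved in Appendix A.

### 3.3 The proof of Theorem 2

Extend $\mathcal T$ by Skolem axioms to a countable theory $\mathcal T^*$ with built-in Skolem functions.

For each $t$, choose a linearly ordered set $I_t$ of size $\lambda_t$. If $t\ge2$ and $(\lambda_{t-1},\lambda_t)$ is a tree pair, use Lemma 1. Otherwise let $I_t=\lambda_t$, and interpret both $\approx$ and $\sim$ as having the same size. For $t\ge2$, there are then at most $\lambda_{t-1}$ classes of $\approx$ and countably many classes of $\sim$.

Whenever $\kappa_i=\lambda_t$, introduce constants $c_{i,x}$ of sort $\sigma_i$ for all $x\in I_t$.

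A *template* consists of numbers $r_1,\dots,r_s$ and a term $\tau$ in the signature of $\mathcal T^*$. The variables of $\tau$ must have the form $v_{i,a}$, of sort $\sigma_i$, where $\kappa_i=\lambda_t$ and $a\in[r_t]$. Given $X_t\subseteq I_t$ with $|X_t|=r_t$, form $\tau(X_1,\dots,X_s)$ by replacing $v_{i,a}$ with $c_{i,x}$, where $x$ is the $a$th element of $X_t$. Every closed term arises in this way. A template has *rank* $t$ if its term has a sort $\sigma_i$ with $\kappa_i=\lambda_t$.

Let $\Gamma$ assert that the new constants of each sort are distinct, and let it contain the equations
$$\tau(X_1,\dots,X_u,\dots,X_s)=\tau(X_1,\dots,X_u',\dots,X_s)$$
in the following two cases:

- $\tau$ has rank $u-1$ and $X_u\approx X'_u$;
- $\tau$ has rank at most $u-2$ and $X_u\sim X'_u$.

**Lemma 3.** *The theory $\mathcal T^*\cup\Gamma$ is satisfiable.*

*Proof.* Fix a finite fragment. Suppose it uses at most $K\ge1$ templates, with indices in finite nonempty sets $S_t\subseteq I_t$ of size at most $p$.

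Take a model of the relevant part of $\mathcal T$ that satisfies the hypothesis of Theorem 2 for an $h$ to be chosen. Expand it by Skolem functions and identify each $\sigma_i$ with $[n_i]$. A template can now be evaluated at sets $X_t\subseteq[m_t]$, by substituting the $a$th element of $X_t$ for $v_{i,a}$. Note that $M_0<M_1<\dots<M_s$.

We first restrict the region in which the constants will be chosen. Put $N_1=|S_1|$. For $u\ge2$, define recursively
$$
D_u=K\,2^{N_1+\dots+N_{u-1}+ps},\qquad
Q_u=M_{u-1}^{D_u},\qquad
q_u=M_{u-2}^{D_u}.
$$
If $(\lambda_{u-1},\lambda_u)$ is a tree pair, let $N_u=Q_u^{E(q_u)}$, where $E$ is given by Lemma 2 for $S_u$. Otherwise let $N_u=R_p(Q_uq_u)$. In both cases, any two colorings with $Q_u$ and $q_u$ colors admit an increasing injection $S_u\to[N_u]$ satisfying (1).

By induction, $N_u$ is bounded by an elementary function of $M_{u-1}$, while $D_u$ and $q_u$ are bounded by elementary functions of $M_{u-2}$. These functions depend only on the fragment. In the tree case, $N_u=M_{u-1}^{D_uE(q_u)}$, and the exponent is elementary in $M_{u-2}$. We can therefore fix $h$ in advance so that $N_u\le m_u$ for every $u$.

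Now choose injections $\iota_u:S_u\to[N_u]$ in the order $u=s,s-1,\dots,2$. A *context* for $u$ consists of a template from the fragment and arguments of the appropriate sizes,
$$X_t\subseteq[N_t]\quad(t<u),\qquad X_t\subseteq\iota_tS_t\quad(t>u).$$
There are at most $D_u$ contexts.

For $X\subseteq[N_u]$, let $f(X)$ list the values obtained by inserting $X$ into the contexts of rank $u-1$ with $r_u=|X|$. Define $g(X)$ likewise using ranks at most $u-2$. For each size of $X$, there are at most $Q_u$ and $q_u$ possible lists, respectively. Sets of different sizes are never compared, so we may reuse colors for them. Choose $\iota_u$ satisfying (1).

Finally, let $\iota_1:S_1\to[N_1]$ be the increasing bijection, and interpret $c_{i,x}$ as $\iota_t(x)$ for $x\in S_t$. Every equation in the fragment holds, because its other arguments form one of the contexts considered above. Compactness completes the proof. ∎

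*Proof of Theorem 2.* In a model of $\mathcal T^*\cup\Gamma$, the values of the closed terms form an elementary substructure, by the Tarski–Vaught test. Suppose $\kappa_i=\lambda_t$. The constants give at least $\lambda_t$ elements of sort $\sigma_i$.

Changing one argument at a time, we see that the value of a closed term of this sort is determined by:

- its template, with countably many choices;
- $X_1,\dots,X_t$, with at most $\lambda_t$ choices;
- the $\approx$-class of $X_{t+1}$, if $t<s$, with at most $\lambda_t$ choices;
- the $\sim$-classes of the later arguments, with countably many choices.

Hence $\sigma_i$ has exactly $\lambda_t$ elements. ∎

### 3.4 The proof of Theorem 3

We begin with the reason towers collapse. For $\mu=\aleph_0$, a bound of this kind goes back to Paris and Mills [9]. Call a linear order *$\mu$-short* if it has no strictly increasing or strictly decreasing sequence of length $\mu^+$.

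**Lemma 4.** *Let $\mu$ be infinite and $C$ be $\mu$-short. Let $P$ be a set of functions from $C$ to a set $V$, any two of which have a least point of difference.*

1. *We have $|P|\le(|C|\cdot|V|+2)^\mu$.*
2. *If $V=\{0,1\}$, then the lexicographic order on $P$ is $\mu$-short.*

*Proof.* For part 1, well-order $P$ and fix $y\in P$. Recursively, let $x_\xi$ be the least function agreeing with $y$ up to and including $d_\eta$ for every $\eta<\xi$. If $x_\xi=y$, stop. Otherwise put $d_\xi=\Delta(x_\xi,y)$.

The $d_\xi$ increase strictly, so the process stops before $\mu^+$. The sequence of pairs $(d_\xi,y(d_\xi))$ determines every $x_\xi$ by induction, since $y$ agrees with $x_\eta$ before $d_\eta$. It therefore determines $y$. Counting these sequences gives the bound.

For part 2, suppose $(x_\xi)_{\xi<\mu^+}$ is strictly monotone. If $\xi<\eta<\zeta$, then $\Delta(x_\xi,x_\eta)$ and $\Delta(x_\eta,x_\zeta)$ are distinct, and their minimum is $\Delta(x_\xi,x_\zeta)$. Thus $\eta\mapsto\Delta(x_\xi,x_\eta)$ is nonincreasing. Since $C$ is $\mu$-short, it has an eventual value $d_\xi$.

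Taking $\eta$ and then $\zeta$ sufficiently large shows that $d_\xi<d_\eta$ for all sufficiently large $\eta$. By regularity of $\mu^+$, this produces an increasing sequence of length $\mu^+$ in $C$, a contradiction. ∎

*Proof of Theorem 3.* Let $A_0=\sigma_l$. Introduce unary predicates $A_1,\dots,A_{h+2}$ on $\sigma_j$, and write $C=A_{h+2}$. The sentence $\varphi$ says the following.

- **(i)** Each $A_t$ is linearly ordered. A binary relation represents the elements of $A_{t+1}$ as distinct functions $A_t\to\{0,1\}$. Any two have a least point of difference, and the order is lexicographic.
- **(ii)** A binary function represents the elements of $\sigma_j$ as distinct functions $C\to\sigma_i$. Any two have a least point of difference.
- **(iii)** Functions $\alpha:\sigma_i^2\times\sigma_j\to\sigma_i$ and $\beta:\sigma_j^2\times\sigma_i\to C$ satisfy, for all $a\ne a'$ and $y\ne y'$,
$$\alpha(a,a',y)\ne\alpha(a,a',y')\quad\text{or}\quad\beta(y,y',a)\ne\beta(y,y',a').$$

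*Part 1.* Let $c$ be least with $n_j\le n_i^c$. For $t\ge1$, take $|A_t|=\min(\exp_t(n_l),n_j)$. We have $c\le\exp_h(n_l)$ and $6c\le6\lceil\log n_j\rceil\le n_j$, so $|C|\ge6c$. Thus (i) and (ii) can be satisfied.

For (iii), we adapt a coloring that Conlon, Fox, Lee, and Sudakov used for the grid Ramsey problem [2]. Put $m=\lceil\log n_i\rceil$ and regard $\sigma_j$ as a subset of $\{0,1\}^{cm}$. The proportion of words in $[6c]^{cm}$ that agree with a given word in at least $m$ positions is at most
$$\binom{cm}{m}(6c)^{-m}\le(e/6)^m<2^{-m}.$$
We can therefore greedily choose words $w_a$, for $a\in\sigma_i$, any two of which agree in fewer than $m$ positions.

For $a\ne a'$, let $\alpha(a,a',y)$ encode the restriction of $y$ to the positions where $w_a$ and $w_{a'}$ agree. This takes at most $2^{m-1}<n_i$ values. For $y\ne y'$, put $\beta(y,y',a)=w_a(\Delta(y,y'))$, identifying $[6c]$ with a subset of $C$. If the two values of $\beta$ in (iii) are equal, then $\alpha$ reads position $\Delta(y,y')$ and distinguishes $y$ from $y'$.

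*Part 2.* Put $\mu=\kappa_l$ and $\nu=\kappa_i$. By (i) and Lemma 4, every $A_t$ is $\mu$-short and has at most $2^\mu$ elements. By (ii) and Lemma 4,
$$\kappa_j\le(2^\mu\cdot\nu)^\mu=\nu^\mu.$$

*Part 3.* Suppose $\kappa_j>\nu$. Write $\sigma_i=\bigcup_{\xi<\operatorname{cf}\nu}V_\xi$, with $|V_\xi|<\nu$. Let $\gamma=2^\mu+\operatorname{cf}\nu$, and choose a well-ordered set $W\subseteq\sigma_i$ of size $(2^\gamma)^+<\nu$.

Each $y\in\sigma_j$ colors the pairs $a<a'$ from $W$ by the least $\xi$ with $\alpha(a,a',y)\in V_\xi$. Since $\nu$ is a strong limit, there are fewer than $\nu$ such colorings. Hence $\nu^+$ elements $y$ give the same one. This coloring has a homogeneous set $W'$ of size $\gamma^+$, say of color $\xi$.

There are fewer than $\nu$ functions from the pairs of $W'$ to $V_\xi$. So two of these elements, $y\ne y'$, satisfy $\alpha(a,a',y)=\alpha(a,a',y')$ for all $a<a'$ in $W'$. By (iii), the map $a\mapsto\beta(y,y',a)$ injects $W'$ into $C$. This contradicts $|C|\le\gamma$. ∎

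### 3.5 Applications

The first application identifies, in ZFC, exactly how much of the finite smoothness hypothesis of [10] is needed to obtain all infinite sizes.

**Corollary 1.** *A set $\mathcal X$ guarantees every $\vec\kappa$ if and only if, for every $h$ and every permutation $\pi$ of $[k]$, it contains a tuple with*
$$n_{\pi(1)}>h,\qquad n_{\pi(t+1)}>\exp_h(n_{\pi(t)})\quad(t<k).$$

*Proof.* For sufficiency, choose $\pi$ so that $\kappa_{\pi(t)}$ is nondecreasing. Then apply Theorem 2, using $\exp_{h+2}(x)\ge x^{\exp_h(x)}$.

Suppose the condition fails for $\pi$ and $h\ge36$. Take the disjunction of the assertions that some sort has at most $h$ elements and the sentences of Theorem 3 with $i=l=\pi(t)$ and $j=\pi(t+1)$. It has models of all sizes in $\mathcal X$. By part 2 of that theorem, it has no model of a size $\vec\kappa$ with $\kappa_{\pi(t+1)}>2^{\kappa_{\pi(t)}}$ for all $t<k$. ∎

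To recover [10, Theorem 3] for finitely many sorts, add to the theory the given formula, with constants for its variables, and sentences fixing the sorts that are to remain finite. Stable finiteness and finite smoothness then supply all sufficiently large finite sizes for the other sorts.

The second application treats the problem of [9] for arbitrary cardinals, in true arithmetic.

**Corollary 2 (GCH).** *Let $p(x_1,\dots,x_k)$ be a complete type of $\operatorname{Th}(\mathbb N)$. It has a realization in which each $x_i$ has exactly $\kappa_i$ predecessors if and only if, for every standard $h$, it asserts that $\vec x$ is $h$-separated for $\vec\kappa$.*

*Proof.* For sufficiency, treat arithmetic as an additional sort, name a realization of $p$, and add bijections from $\sigma_i$ to the predecessors of $x_i$. Every finite part of this theory has models with arbitrarily separated finite sizes. Theorem 2 applies as in the proof of Theorem 1.

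For necessity, fix $h\ge36$. It is a true arithmetical statement that every positive tuple that is not $h$-separated is the size of a coded model of the disjunction in the proof of Theorem 1. Applying this statement to a realization that is not $h$-separated would give that sentence a model of size $\vec\kappa$. ∎

## 4 Shelah's bound is optimal

In this section $k=2$, and we work in ZFC.

**Theorem 4.** *Suppose that $\mathcal X$ satisfies both of the following.*

1. *For every $h$, some $(n,m)\in\mathcal X$ has $n>h$ and $m>n^h$.*
2. *For every $\varepsilon>0$, all but finitely many $(n,m)\in\mathcal X$ have $\log m\le(\log n)^{1+\varepsilon}$.*

*Then, for infinite $\mu\le\lambda$, the set $\mathcal X$ guarantees $(\mu,\lambda)$ if and only if $(\mu,\lambda)$ is a tree pair.*

The "if" direction is Shelah's theorem, and also a case of Theorem 2. For the converse, we construct a theory whose infinite models always yield a tree.

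### 4.1 Local substitutes for a tree

A finite tree has at least as many nodes as branches, so we cannot simply axiomatize a tree with nodes in $\sigma_1$ and branches in $\sigma_2$. We use the following local substitute.

**Definition 5.** A *test* on a set $V$ is a function $V\to\{0,1\}$. A *$p$-scheme* consists of a set of tests and, for each pair $e$ of distinct points, a subset $F(e)$ of these tests. We require that, for any pairs $e_1,\dots,e_p$, some test in $F(e_1)\cap\dots\cap F(e_p)$ separates the two points of at least one $e_a$. Repetitions are allowed. The *width* of the scheme is $\max_e|F(e)|$.

For example, on binary words we may let $F(x,y)$ consist of all coordinates through $\Delta(x,y)$. This works for every $p$, but its width is the full word length. For fixed $p$, we can do much better.

**Lemma 5.** *Let $p\ge1$ and $t\ge2$ be integers, and put $L=t^{6^{p-1}}$. There is a $p$-scheme on $\{0,1\}^L$ with at most $L^2$ tests and width at most $4^{p-1}L/t$.*

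The proof is in Appendix B. It iterates the coding idea from [2] used above. Other recursive colorings with local properties appear in [3, 15].

### 4.2 The proof of Theorem 4

Use predicates $\mathrm{Val}\subseteq\sigma_1\times\sigma_2$ and $\mathrm{In}\subseteq\sigma_1^2$, and functions $F:\sigma_2^2\to\sigma_1$ and $\mathrm{Ans}:\sigma_1\times\sigma_2\to\sigma_1$. Elements of $\sigma_1$ will encode tests, sets of tests, and lists of answers.

Let $\theta_0$ be the universal closure of
$$
\mathrm{Ans}(z,x)=\mathrm{Ans}(z,y)\wedge\mathrm{In}(f,z)
\ \to\ \bigl(\mathrm{Val}(f,x)\leftrightarrow\mathrm{Val}(f,y)\bigr).
$$
For $p\ge1$, let $\theta_p$ be the universal closure of
$$
\bigwedge_{a\le p}x_a\ne y_a\ \to\
\exists f\Bigl(\bigwedge_{a\le p}\mathrm{In}(f,F(x_a,y_a))\wedge
\bigvee_{a\le p}\neg\bigl(\mathrm{Val}(f,x_a)\leftrightarrow\mathrm{Val}(f,y_a)\bigr)\Bigr).
$$

*Finite models.* Suppose the scheme of Lemma 5 has width $w$. It gives a model of $\theta_0,\dots,\theta_p$ of size $(n,m)$ whenever $m\le2^L$ and $n\ge(L^2+1)^w$. Indeed, $\sigma_1$ then has enough codes for the tests, the sets $F(e)$, and the answers to each such set. Unused set codes represent the empty set.

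Fix $p$, and put $b=6^{p-1}$, $\varepsilon=1/(2b)$, and $t=\lceil(\log n)^{(1+\varepsilon)/b}\rceil$. For $(n,m)\in\mathcal X$ with $n$ large, we have $m\le2^L$ and
$$w\log(L^2+1)=O\bigl((\log n)^{(1+\varepsilon)(1-1/b)}\log\log n\bigr)=o(\log n).$$
So there are $K_1<K_2<\cdots$ such that every $(n,m)\in\mathcal X$ with $n\ge K_p$ is the size of a model of $\theta_0,\dots,\theta_p$. The theory
$$\mathcal T=\{\theta_0\}\cup\{\,|\sigma_1|\ge K_p\to\theta_p:p\ge1\}$$
therefore has models of all sizes in $\mathcal X$. For $n<K_1$, take $\mathrm{In}$ to be empty.

*Infinite models.* Suppose $\mathcal T$ has a model of size $(\mu,\lambda)$. It satisfies every $\theta_p$. For a pair $e=(x,y)$ of distinct elements of $\sigma_2$, define an equivalence relation with at most $\mu$ classes by
$$u\mathrel{R_e}v\iff\mathrm{Ans}(F(e),u)=\mathrm{Ans}(F(e),v).$$
Choose a set $D$ of pairs containing one representative of each value of
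$$\bigl(F(e),\ \mathrm{Ans}(F(e),x),\ \mathrm{Ans}(F(e),y)\bigr).$$
Then $|D|\le\mu$. For $G\subseteq D$, let $R_G$ be the equivalence relation generated by the $R_e$ with $e\in G$.

If $G$ is finite and nonempty, the test supplied by $\theta_{|G|}$ is constant on $R_G$-classes, by $\theta_0$. Thus $R_G$ separates some pair in $G$. Put that pair first, remove it, and repeat. This orders $G$ so that each $e$ is separated by $R_{\{e'\in G:e'\succeq e\}}$.

There is also such an order on all of $D$. Its requirements are that, whenever $G$ is finite and $R_G$ does not separate $e$, some member of $G$ precedes $e$. These suffice because any connection in a generated equivalence relation uses finitely many steps. We have shown that the requirements are finitely satisfiable, so propositional compactness applies.

Now consider the relations $R_{\{e':e'\succeq e\}}$, for $e\in D$. They form a chain of at most $\mu$ relations. Each is coarser than $R_e$, so it has at most $\mu$ classes. Finally, let $(x,y)$ be any pair of distinct points, with representative $e=(x_0,y_0)$. Then $x\mathrel{R_e}x_0$ and $y\mathrel{R_e}y_0$, so the relation separating $e$ also separates $x$ from $y$. Hence $(\mu,\lambda)$ is a tree pair. ∎

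**Corollary 3.** *If ZFC is consistent, the conclusion of Theorem 1 is independent of ZFC, already for two sorts.*

*Proof.* It holds under GCH. The set $\{(n,n^{\lceil\log\log n\rceil}):n\ge4\}$ satisfies the hypotheses of Theorem 4 and contains $h$-separated tuples for $(\aleph_1,2^{\aleph_1})$ for every $h$. In Mitchell's model, it does not guarantee that pair. ∎

## 5 Conclusion

Under GCH, we determined all the infinite sizes guaranteed by any set of finite sizes in many-sorted logic. In ZFC, we characterized the sets that guarantee every infinite size and proved that Shelah's two-cardinal bound is exact for slow gaps.

We have not obtained a full classification without GCH. For two sorts with a superpolynomial but elementary gap, Theorems 2 and 3 show that all tree pairs are guaranteed and that no pair with $\lambda>2^\mu$ is. This settles the case $\mu=\aleph_0$ in ZFC. For uncountable $\mu$, we do not know whether Theorem 4 extends to all elementary gaps, or even to the sizes $(n,2^n)$.

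## Appendix

## A Proof of Lemma 2

An *embedding* $[B]^d\to[A]^d$ is an injection preserving $\Delta$ and the lexicographic order. Embeddings preserve skewness, $\approx$, and $\sim$.

A skew set $X$ with $|X|\ge2$ has a unique pair $x<x'$ with $\Delta(x,x')=\operatorname{top}(X)$. Let $X^-=X\setminus\{x'\}$, and let $\operatorname{pos}(X)$ be the index of $x$ in the increasing enumeration of $X^-$.

The first lemma repeatedly applies the convexity argument familiar from [4].

**Lemma 6.** *There is an elementary function $H$ with the following property. Let $Q,B\ge2$ and $A\ge Q^{H(q,B,d)}$. Suppose $f$ and $g$ color the subsets of $[A]^d$ with $Q$ and $q$ colors. Then there is an embedding $e:[B]^d\to[A]^d$ such that:*

- **(a)** *if $X\approx Y$, then $f(eX)=f(eY)$;*
- **(b)** *for skew $X$ with $|X|\ge2$, the color $g(eX)$ depends only on $X^-$, $\operatorname{pos}(X)$, and $\operatorname{top}(X)$.*

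*Proof.* Replacing $f$ by $(f,g)$ and $Q$ by $Q^q$, we may assume that $f$ determines $g$. This multiplies $H$ by $q$.

Put $D=2^{B^d}$. Choose $R$ so that every coloring of the pairs from $[R]$ with $q^D$ colors has a homogeneous $B$-element set. The usual exponential bound for graph Ramsey numbers makes $R$ elementary in $q,B,d$. Let $K=R+BR+D+1$. We show that $A\ge Q^{K^{B^d}}$ suffices.

List the words over $[B]$ of length less than $d$ as $u_1,\dots,u_T$, in order of nondecreasing length. Note that $T\le B^d$. Let $F_0$ contain just the empty word. Obtain $F_j$ from $F_{j-1}$ by replacing $u_j$ with its $B$ children, so that $F_T=[B]^d$. No member of $F_j$ extends another, so $\Delta$ and the lexicographic order are defined on $F_j$.

Let $\Omega_j$ be the set of maps $z:F_j\to[A]^d$ such that $z(v)$ and $z(v')$ agree before position $\Delta(v,v')$. We construct $Z_j\subseteq\Omega_j$, of density $\delta_j\ge Q^{-K^j}$, with these properties:

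1. Each $z\in Z_j$ is injective and preserves $\Delta$ and order.
2. For $U\subseteq F_j$, the colors $f(zU)$ and $g(zU)$ are independent of $z\in Z_j$. Call them $f_j(U)$ and $g_j(U)$.
3. For $j\ge1$, retaining any one child of $u_j$ and renaming it $u_j$ turns each member of $Z_j$ into a member of $Z_{j-1}$.
4. For $j\ge1$ and $W\subseteq F_{j-1}\setminus\{u_j\}$, the color $g_j(W\cup\{u_jb,u_jb'\})$ is independent of $b<b'$.

For $Z_0$, take a largest $f$-color class of singletons.

Given $Z_{j-1}$, write $u=u_j$ and $\ell=|u|+1$. The letters of $z(u)$ in positions $\ell,\dots,d$ are unconstrained in $\Omega_{j-1}$. Choose $z\in\Omega_{j-1}$ uniformly, and form $z_1,\dots,z_R$ by independently resampling those letters.

By Jensen's inequality, all these maps belong to $Z_{j-1}$ with probability at least $\delta_{j-1}^R$. The probability that two of the words $z_i(u)$ have the same letter at $\ell$ is at most $R^2/A\le\delta_{j-1}^R/2$.

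Suppose all the maps belong to $Z_{j-1}$ and these letters are distinct. Color $\{i,i'\}$ by the function
$$W\longmapsto g\bigl(zW\cup\{z_i(u),z_{i'}(u)\}\bigr),\qquad W\subseteq F_{j-1}\setminus\{u\}.$$
Choose a homogeneous set $i_1,\dots,i_B$, listed by increasing letter at $\ell$. Send $ub$ to $z_{i_b}(u)$, leaving the other values of $z$ unchanged. The resulting map satisfies properties 1 and 3, and its $g$-colors satisfy property 4.

For each fixed sequence of distinct indices $i_1,\dots,i_B$, the map formed in this way is uniformly distributed on $\Omega_j$. A union bound shows that maps with these three properties have density at least $\delta_{j-1}^R/(2R^B)$. There are at most $Q^D$ possible colorings $f_j$. Keeping the most frequent gives property 2 and
$$\delta_j\ge\frac{\delta_{j-1}^R}{2R^BQ^D}\ge Q^{-K^j}.$$

Take any $e\in Z_T$. Let $\pi_j$ send a word of $[B]^d$ to its prefix in $F_j$. If $\pi_j$ is injective on $X$, repeated use of property 3 gives
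$$f(eX)=f_j(\pi_jX),\qquad g(eX)=g_j(\pi_jX).$$
For (a), choose $j$ with $F_j=[B]^{\operatorname{top}(X)}$, or $j=0$ for singletons.

For (b), let $x<x'$ be the last pair of $X$ to split, and let $u_j$ be their longest common prefix. Since $X$ is skew, $\pi_j$ is injective on $X$, and $\pi_jX$ contains exactly two children of $u_j$. By property 4, its $g_j$-color depends only on $u_j$ and $\pi_j(X\setminus\{x,x'\})$. These are determined by the data in (b). ∎

Next we remove one word at a time, in the manner of [5]. The *matrix* of $X=\{x_1<\dots<x_m\}$ is $(\Delta(x_a,x_b))_{a<b}$.

**Lemma 7.** *For each $r\ge1$, there is an elementary function $H_r\ge2$ with the following property. If $A\ge H_r(q,d)$ and $g$ is a $q$-coloring of the subsets of $[A]^d$, then there is an embedding $e:[2]^d\to[A]^d$ such that, for skew $X$ of size at most $r$, the color $g(eX)$ depends only on the matrix of $X$.*

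*Proof.* For $r=1$, use Lemma 6(a) with $f=g$, $Q=q+1$, and $B=2$.

For $r>1$, put $B=H_{r-1}((q+1)^{rd},d)$ and $H_r(q,d)=(q+1)^{H(q,B,d)}$. Lemma 6, with $f=g$, gives an embedding $e_1:[B]^d\to[A]^d$.

For $Y\subseteq[B]^d$, let $g^-(Y)$ be the following table, indexed by $(a,\ell)\in[r]\times[d]$. Its entry is $g(e_1X)$ if there is a skew $X$ with
$$X^-=Y,\qquad\operatorname{pos}(X)=a,\qquad\operatorname{top}(X)=\ell,$$
and is blank otherwise. This is well defined by Lemma 6(b), and it uses at most $(q+1)^{rd}$ colors.

Apply the induction hypothesis to $g^-$ to obtain $e_2:[2]^d\to[B]^d$, and put $e=e_1e_2$. For skew $X$ with $2\le|X|\le r$, the matrix of $X$ determines that of $X^-$, and hence determines $g^-(e_2(X^-))$. It also determines the entry $(\operatorname{pos}(X),\operatorname{top}(X))$ to be read. Since $(e_2X)^-=e_2(X^-)$, that entry is $g(eX)$. Singletons are covered by Lemma 6(a). ∎

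*Proof of Lemma 2.* Let $p=|S|$. We may assume $p\ge2$. Let $v$ be the number of shapes of size at most $p$, and set
$$d=R_p((q+1)^v),\qquad B=H_p(q,d),\qquad E(q)=d\cdot H(1,B,d).$$
The function $E$ is elementary. With $A=Q^{H(1,B,d)}$, identify $[A]^d$ in increasing order with a subset of $[N]$.

First apply Lemma 6 to $f$ and a constant second coloring. Then apply Lemma 7 to the coloring that $g$ induces on $[B]^d$. We obtain a copy of $[2]^d$ on which $f$ respects $\approx$, and on which the $g$-color of a skew set of size at most $p$ depends only on its matrix.

The matrix of a set is determined by its shape and its set of $\Delta$-values. Color each $J\subseteq[d]$ by listing, for every shape of size at most $p$, the $g$-color of the skew sets with that shape and with $J$ as their set of $\Delta$-values. Use a blank if there are none. By the choice of $d$, there is a set $J^*$ of $p-1$ positions whose subsets have colors depending only on their sizes.

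Identify the binary alphabet with $[2]$. Map each word of $S$ into $[2]^d$ by copying its letters at the $p-1$ splitting positions of $S$, in order, into $J^*$, and putting 1 elsewhere. This map preserves order, skewness, shapes, and $\approx$. Subsets of its image with the same shape have the same $g$-color, by the choice of $J^*$. Composing with the preceding embeddings gives (1). ∎

## B Proof of Lemma 5

We use induction on $p$. For $p=1$, use the $L=t$ coordinates as tests, and let $F(x,y)$ contain one coordinate where $x$ and $y$ differ.

For the step to $p+1$, apply the induction hypothesis with $t^2$ in place of $t$. This gives a $p$-scheme $(\mathcal E,F)$ on words of length $\ell=t^{2\cdot6^{p-1}}$, with $|\mathcal E|\le\ell^2$ and width $w\le4^{p-1}\ell/t^2$. The new word length is $L=t^{6^p}=\ell^3$. We associate two families of new tests with each $f\in\mathcal E$.

*Block tests.* Divide a word of length $L$ into $\ell^2$ blocks of length $\ell$. Let $B_f$ consist of the tests obtained by applying $f$ to a block. For a pair $e$ of distinct words, choose a block where they differ, and let $F_0(e)$ be the value of $F$ on the resulting pair of blocks. For any $p$ pairs, there is then an $f$ in all their sets $F_0$ such that a test in $B_f$ separates one of them.

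*Evaluation tests.* Identify $\{0,1\}^L$ with the polynomials of degree less than $\ell/t$ over the field with $2^{\ell^2t}$ elements. Choose distinct field elements $z_f$ for $f\in\mathcal E$. Let $C_f$ consist of the $\ell^2t$ tests that read the bits of $x(z_f)$. For $e=(x,y)$, put
$$Z(e)=\{f:x(z_f)=y(z_f)\}.$$
Since $x-y$ is a nonzero polynomial, $|Z(e)|<\ell/t$.

The new scheme uses all the tests in the families $B_f$ and $C_f$. There are at most $\ell^4(1+t)\le L^2$ of them. Let $F'(e)$ contain:

1. all of $B_f\cup C_f$, for each $f\in F_0(e)$;
2. all of $B_f$, for each $f\in Z(e)$;
3. one test in $C_f$ that separates $e$, for each $f\notin Z(e)$.

Its width is at most
$$w(\ell^2+\ell^2t)+\frac{\ell^3}{t}+\ell^2
\le(2\cdot4^{p-1}+2)\frac Lt\le4^p\frac Lt.$$

Finally, consider pairs $e_0,e_1,\dots,e_p$. Choose $f\in F_0(e_1)\cap\dots\cap F_0(e_p)$ such that a test in $B_f$ separates one of $e_1,\dots,e_p$. If $f\in Z(e_0)$, then that test belongs to all $p+1$ sets $F'(e_a)$. Otherwise, the test in $C_f$ chosen for $e_0$ belongs to all of them and separates $e_0$. Thus $F'$ is a $(p+1)$-scheme. ∎
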